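\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\g}{\mathfrak g}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathcal R}
\newcommand{\ot}{\otimes}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Co}{\operatorname{Co}}
\newcommand{\coev}{\operatorname{coev}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Intertwining Operators for the Yangian Double\\
of a Simple Lie Algebra at Positive Integer Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the centrally extended Yangian double of an arbitrary simple Lie
algebra at an arbitrary positive integer level. We construct its integrable
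modules and classify the intertwining operators of types I and II attached to
any finite-dimensional module of the Yangian. These operators are meromorphic in
the spectral parameter and generate a Zamolodchikov--Faddeev algebra of
face-vertex type. We prove Miki's formulas for all fundamental modules. For
simply-laced algebras at level 1 we bosonize the operators and compute their
exchange factors.
\end{abstract}

\section{Introduction}

The quantum double of Drinfeld's Yangian \cite{D} was proposed in \cite{S} as the
symmetry algebra of massive integrable field theories and was described in
\cite{KT}. Its central extension for $\mathfrak{sl}_2$ appeared in \cite{K,IK}.
Khoroshkin, Lebedev and Pakuliak \cite{KLP} found free field formulas for the
intertwining operators between the two level 1 modules, attached to the
two-dimensional evaluation module. They showed that these operators satisfy the
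Zamolodchikov--Faddeev (ZF) relations of the $SU(2)$-invariant Thirring model,
and that the $L$-operators are recovered from them by Miki's formulas \cite{M}.

Iohara \cite{I} extended the bosonization to the vector representation of
$\mathfrak{gl}_N$ and $\mathfrak{sl}_N$ at level 1. Konno \cite{Ko} constructed
operators between deformed Wakimoto modules of $\mathfrak{sl}_2$ at level $k$.
Level 1 modules are known for the classical types \cite{JYL} and the simply-laced
types \cite{GRW,KL}, and the double without center is understood for all types
\cite{W}. Quantized conformal blocks were introduced for $\mathfrak{gl}_N$ by
Mukhin and Varchenko \cite{MV}; coinvariant constructions are given in
\cite{EF,EK}. We know of no construction of the intertwining operators outside
type $A$, and of no classification of them at higher level.

Here the simple Lie algebra $\g$, the level $k=1,2,\dots$ and the
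finite-dimensional Yangian module $W$ are all arbitrary. The irreducible
integrable modules $M_\lambda$ are labelled as for $\widehat\g$. We prove that
the space of intertwining operators $M_\mu\to W(z)\ot M_\lambda$ has dimension
\[
\sum_\nu N^\mu_{\nu\lambda}\,
\dim\bigl\{w\in W:\ w\text{ is a $\g$-highest vector of weight }\nu,\quad
J(e_\theta)^{k+1-(\nu,\theta)}w=0\bigr\},
\]
where $N^\mu_{\nu\lambda}$ are the fusion coefficients of $\widehat\g$ at level
$k$. The operators are first defined as divergent series. We sum them
canonically, so that their products and commutation relations are identities
between meromorphic functions. In particular their matrix elements solve the
rational quantum Knizhnik--Zamolodchikov (qKZ) equation at every level, as was
expected in \cite{IK}.

The outline of the theory is that of \cite{TK} for affine algebras and of
\cite{FR,JM} for quantum affine algebras. The description of blocks as kernels of
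a power of a Yangian generator is due to \cite{MV} for $\mathfrak{gl}_N$. The
summation method is Birkhoff's \cite{B}, which was applied to the abelian qKZ
equations in \cite{GTL}. Our main tools are the meromorphic $R$-matrix of
\cite{GTLW}, Teleman's vanishing theorem \cite{T} and the irreducibility
criterion of \cite{GW}.

Section 2 defines modules of level $k$, and section 3 classifies the integrable
ones. The intertwining operators are classified in section 4 and summed in
section 5. Their commutation relations occupy section 6, and Miki's formulas
section 7. Section 8 contains the explicit formulas at level 1. Two estimates and
one calculation are left to the Appendix.

\section{Central Extension of the Yangian Double}

Let $\theta$ be the highest root of $\g$, and normalize the invariant form by
$(\theta,\theta)=2$. Choose root vectors $e_\theta,f_\theta$ with
$(e_\theta,f_\theta)=1$ and an orthonormal basis $x_a$ of $\g$, and put
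$\Omega=\sum x_a\ot x_a$. Fix a positive integer $k$ and set
\[
\kappa=k+h^\vee,\qquad
\Lambda_k=\{\lambda\text{ dominant integral}:(\lambda,\theta)\le k\},\qquad
m_\lambda=k+1-(\lambda,\theta).
\]
The irreducible $\g$-module with highest vector $v_\lambda$ is $V_\lambda$. The
integrable $\widehat\g$-module of level $k$ with top $V_\lambda$ is $L_\lambda$.
We put $\hbar=1$.

The Yangian $Y$ is generated by $\g$ and elements $J(x)$, $x\in\g$, with
$[x,J(x')]=J([x,x'])$. The elements of $\g$ are primitive, and
\[
\Delta J(x)=J(x)\ot1+1\ot J(x)+\tfrac12[x\ot1,\Omega],\qquad
SJ(x)=-J(x)+\tfrac{h^\vee}2x .
\]
The automorphism $\tau_a$ fixes $\g$ and sends $J(x)$ to $J(x)+ax$, so
$S^2=\tau_{-h^\vee}$. The letters $W,U,X$ denote finite-dimensional $Y$-modules,
unless stated otherwise. We write $W(a)=\tau_a^*W$, and $W^*$ for the dual formed
with $S$. The map $\coev:\C\to W\ot W^*$ is $Y$-linear. The flip is $\sigma$.

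We use the following facts from \cite{D,GTLW}.
\begin{itemize}
\item[(i)] Let $Y_n$ be spanned by the words with at most $n$ letters $J$. Then
$\gr Y=U(\g[t])$. Finite-dimensional modules separate the elements of $Y$.
\item[(ii)] There is a series $\R(s)=1+\Omega s^{-1}+\sum_{p\ge2}\R_ps^{-p}$ with
$\R_p\in Y_{p-1}\ot Y_{p-1}$ such that
$\check\R_{W,U}(s)=\sigma\R(s):W(s)\ot U\to U\ot W(s)$ is $Y$-linear for all
modules, and
\begin{equation}\label{cable}
(\Delta\ot1)\R=\R_{13}\R_{23},\qquad(1\ot\Delta)\R=\R_{13}\R_{12},\qquad
(\tau_a\ot\tau_b)\R(s)=\R(s+a-b).
\end{equation}
In particular $(1\ot S)(\R^{-1})=\R$.
\item[(iii)] There are meromorphic functions $R_{W,U}(s)$, natural in $W$ and
$U$, with the same intertwining property and satisfying \eqref{cable}, which are
asymptotic to $\R(s)$ as $s\to\infty$ in the right half-plane. They are denoted
$\R^\uparrow$ in \cite{GTLW}. We put $\check R=\sigma R$.
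\end{itemize}
Every primitive element of $Y$ lies in $\g$. Indeed, its symbol $xt^n$ is killed
by the cobracket, which sends it to a multiple of
$[x\ot1,\Omega](t_1^n-t_2^n)/(t_1-t_2)$, so $n=0$. Giving $x$ degree 1 and $J(x)$
degree 2 shows that the coalgebra $Y$ is connected.

The centrally extended double is the quantum double of the dual Yangian enlarged
by the generator of translations \cite{K}. A locally nilpotent action of the dual
Yangian is a coaction of $Y$, and the cross relations of the double become the
Yetter--Drinfeld condition twisted by a shift. We use the double in this form.
For any $Y$-module $M$, let $\Co(M)=Y\ot M$ with the action
\begin{equation}\label{co}
y\,(y'\ot m)=y_{(1)}\,y'\,\tau_{-k}S(y_{(3)})\ot y_{(2)}m .
\end{equation}
A \emph{module of level $k$} is a $Y$-module $M$, locally finite over $\g$, with
a coassociative counital coaction $\delta:M\to\Co(M)$,
$\delta m=m_{(-1)}\ot m_{(0)}$, which is $Y$-linear. The last condition says that
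\[
\beta_X:M\ot X(-k)\to X\ot M,\qquad m\ot u\mapsto m_{(-1)}u\ot m_{(0)},
\]
is $Y$-linear for every $Y$-module $X$. The braiding $\beta_X$ is the
$L^-$-operator, while $\R$ is the $L^+$-operator. For example, $\Co(U)$ with the
coaction $\Delta\ot1$ has level $k$, and the morphisms $M\to\Co(U)$ are exactly
the maps $(1\ot f)\delta$ with $f\in\Hom_Y(M,U)$.

\medskip\noindent
{\sl Remark.} The Fock spaces of \cite{KLP} are completed. The modules used here
correspond to their continuous duals, made into left modules by the
anti-automorphism $x\mapsto-x$, $J(x)\mapsto J(x)$. This keeps the order of
tensor factors and changes the sign of the spectral parameters.
\medskip

Put $\bar\delta m=\delta m-1\ot m$ and $M^0=\ker\bar\delta$. The map $\bar\delta$
commutes with $\g$. Substituting $y=J(x)$ in \eqref{co} and using
$\sum[x,x_a]x_a=h^\vee x$, we find that if $\bar\delta m\in Y\ot E$ for a
$\g$-submodule $E$, then
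\begin{equation}\label{dJ}
\bar\delta(J(x)m)\equiv(1\ot J(x))\bar\delta m+kx\ot m+\sum_a[x,x_a]\ot x_am
\pmod{Y\ot E}.
\end{equation}
Call an exhaustive $\g$-stable filtration $0=F_{-1}\subset F_0\subset\cdots$ of
$M$ \emph{good} if $J(x)F_n\subset F_{n+1}$ and
$\bar\delta F_n\subset Y\ot F_{n-1}$.

\begin{lemma}\label{good}
{\rm(a)} Let $F$ be good. If $\bar\delta m\in Y\ot F_n$, its image in
$Y\ot\gr_nM$ lies in $\g\ot\gr_nM$. The operators $K(x)$ of degree $-1$ on
$\gr M$ defined by $\bar\delta m=\sum x_a\ot K(x_a)m$ satisfy
\[
[x,K(x')]=K([x,x']),\qquad[K(x'),J(x)]=[x',x]+k(x',x).
\]
{\rm(b)} The socle filtration $F_n=\{m:\bar\delta m\in Y\ot F_{n-1}\}$ is good.

\noindent
{\rm(c)} If $M$ is generated by a copy of $V_\lambda$ in $M^0$, then
$F_n=Y_nV_\lambda$ is good. In this case $\gr M$ is a quotient of the Weyl module
$\mathbb V_\lambda$ of $\widehat\g$ at level $k$, with $J(x)$ and $K(x)$ acting as
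the modes $x_{-1}$ and $x_1$.
\end{lemma}

\begin{proof}
Coassociativity gives $(\bar\Delta\ot1)\bar\delta=(1\ot\bar\delta)\bar\delta$,
where $\bar\Delta y=\Delta y-y\ot1-1\ot y$. So the image in (a) has primitive
first components. The commutation relations follow from \eqref{dJ}. Induction on
$n$ with \eqref{dJ} shows that both filtrations are good; the socle filtration is
exhaustive because $Y$ is connected. In (c), $\gr M$ is a quotient of
$U(\g[t])\ot_{U\g}V_\lambda=\mathbb V_\lambda$. By (a) and induction on the
degree, the quotient map carries $x_1$ to $K(x)$.
\end{proof}

\section{Integrable Modules and Conformal Blocks}

A module of level $k$ is \emph{integrable} if $J(e_\theta)$ acts locally
nilpotently on it. Let $P_\lambda=Y\ot_{U\g}V_\lambda$. Since $\g$ is primitive
and fixed by $\tau_{-k}$, the map $v\mapsto1\ot v$ from $V_\lambda$ to
$\Co(P_\lambda)$ commutes with $\g$. Its $Y$-linear extension makes $P_\lambda$ a
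module of level $k$, with $\gr P_\lambda=\mathbb V_\lambda$. For
$\lambda\in\Lambda_k$ put
\[
w_\lambda=J(e_\theta)^{m_\lambda}v_\lambda,\qquad M_\lambda=P_\lambda/Yw_\lambda .
\]

\begin{theorem}\label{modules}
The vector $w_\lambda$ lies in $P_\lambda^0$. The quotient $M_\lambda$ is an
irreducible integrable module of level $k$, with $M_\lambda^0=V_\lambda$ and
$\gr M_\lambda=L_\lambda$. Every integrable module of level $k$ is a direct sum
of the modules $M_\lambda$.
\end{theorem}

\begin{proof}
Write $m=m_\lambda$. The vector $w_\lambda$ is $\g$-highest of weight
$\lambda'=\lambda+m\theta$, and $\bar\delta w_\lambda\in Y\ot F_{m-1}$. Suppose
that $\bar\delta w_\lambda\ne0$, and take the least $n$ with
$\bar\delta w_\lambda\in Y\ot F_n$. By Lemma \ref{good}(a) we get a nonzero
vector of weight $\lambda'$ in $\g\ot\gr_n$. All weights there are at most
$\lambda+(n+1)\theta$, so $n=m-1$. But then this vector is
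$\sum x_a\ot K(x_a)(e_\theta)_{-1}^mv_\lambda$, which vanishes because
$(e_\theta)^m_{-1}v_\lambda$ is singular in $\mathbb V_\lambda$. Hence
$w_\lambda\in P_\lambda^0$, and $Yw_\lambda$ is a submodule of level $k$.

Suppose that $v_\lambda\in Yw_\lambda$, and filter $Yw_\lambda$ starting from
$V_{\lambda'}$. The symbol of $v_\lambda$ is then a singular vector, of some
degree $n\ge0$, in a quotient of $\mathbb V_{\lambda'}$. By the Sugawara formula
the Casimir eigenvalue on $V_\lambda$ exceeds that on $V_{\lambda'}$ by
$2\kappa n\ge0$, which is false. So $M_\lambda\ne0$. Its graded module is a
nonzero quotient of $\mathbb V_\lambda$ killing $(e_\theta)^m_{-1}v_\lambda$, and
therefore equals $L_\lambda$ \cite[Cor.~10.4]{Kac}. The operators $K(x)$ have no
common kernel in positive degrees of $L_\lambda$. Hence $F$ is the socle
filtration and $M^0_\lambda=V_\lambda$. Every nonzero submodule meets
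$M_\lambda^0$, so $M_\lambda$ is irreducible.

The weights $\eta$ of $F_n$ satisfy $(\eta,\eta)\le(\lambda,\lambda)+2kn$
\cite[Prop.~11.4]{Kac}. Consequently, for fixed $v\in M_\lambda$ and a fixed
weight $\eta$,
\begin{equation}\label{nil}
yv=0\quad\text{for all $y\in Y_n$ of weight $n\theta+\eta$, when $n$ is large.}
\end{equation}
In particular $M_\lambda$ is integrable.

Now let $M$ be integrable, with its socle filtration. Adjoin $e_0=K(f_\theta)$ and
$f_0=J(e_\theta)$ to the Chevalley generators of $\g$. On $\gr M$ all these
operators are locally nilpotent, and by Lemma \ref{good} they satisfy the
relations of $\widehat\g$ at level $k$ other than Serre's. The Serre relations
follow. Indeed, $(\operatorname{ad}f_i)^{1-a_{ij}}f_j$ is a highest vector of
negative weight for the $i$-th copy of $\mathfrak{sl}_2$, so its blocks between
finite-dimensional summands vanish; the same argument applies to the $e_i$.

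Each vector of $\gr M$ generates a module in the category $\mathcal O$. Thus
$\gr M$ is completely reducible \cite[Thm.~10.7]{Kac}. Its singular vectors are
killed by all $K(x)$, so they have degree 0. It follows that $M=YM^0$ and that
the highest weights of $M^0$ lie in $\Lambda_k$. If $v\in M^0$ is highest of
weight $\lambda$, then $J(e_\theta)^{m_\lambda}v\in M^0$ is highest of weight
$\lambda'\notin\Lambda_k$, so it is zero. Hence $v$ generates $M_\lambda$.
\end{proof}

The translations act on $M_\lambda$ by $T_a(yv)=\tau_a(y)v$, $v\in V_\lambda$.
This is well defined because $[e_\theta,J(e_\theta)]=0$, so that $w_\lambda$ is
fixed. We have $\delta T_a=(\tau_a\ot T_a)\delta$ and $T_a=e^{aD}$ with
$DF_n\subset F_{n-1}$. By \eqref{co}, the map $m\mapsto S(m_{(-1)})m_{(0)}$
carries the action of $y$ to that of $\tau_{-k}S^2y=\tau_{-\kappa}y$. It fixes
$V_\lambda$, so
\begin{equation}\label{u}
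S(m_{(-1)})m_{(0)}=T_{-\kappa}m .
\end{equation}

A \emph{conformal block} is an element $f$ of $C_\mu(U)=\Hom_Y(M_\mu,U)$. We
identify it with the vector $f(v_\mu)$, so that
\begin{equation}\label{blocks}
C_\mu(U)=\{u\in U:\ u\text{ is $\g$-highest of weight }\mu,\quad
J(e_\theta)^{m_\mu}u=0\}.
\end{equation}
The map $f\mapsto fT_a$ identifies $C_\mu(U)$ with $C_\mu(U(a))$. For
$\nu\in\Lambda_k$ let $U_\nu$ be an irreducible $Y$-module of highest weight
$\nu$. Its weights satisfy $(\eta,\theta)\le k$, so the last condition in
\eqref{blocks} is empty and
\begin{equation}\label{small}
C_\mu(U_\nu)=\Hom_\g(V_\mu,U_\nu).
\end{equation}

We need two operations on blocks. For a $Y$-linear map $f:M\to X\ot U$ put
\[
f^\circ(m)=\sigma\,(S(m_{(-1)})\ot1)f(m_{(0)}).
\]
By \eqref{co}, this \emph{rotation} is a $Y$-linear map $M\to U\ot X(-\kappa)$,
and it equals $\sigma f$ on $M^0$. Take $M=P_\mu$ and evaluate at $v_\mu$ and
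$w_\mu$. We see that the flip is a bijection
\begin{equation}\label{rot}
C_\mu(X\ot U)\longrightarrow C_\mu(U\ot X(-\kappa)).
\end{equation}
Next, for $f\in C_\mu(U)$ and dual bases $\xi_b,\xi_b^*$ of $X,X^*$, the braiding
$\beta_X$ gives the block
\[
(L_X^-f)(m)=\sum_bm_{(-1)}\xi_b\ot f(m_{(0)})\ot\xi_b^*\ \in\ X\ot U\ot X(-k)^* .
\]
Evaluation at $v_\mu$ shows that
\begin{equation}\label{Lrot}
(L_X^-f)^\circ=f\ot\coev .
\end{equation}
Blocks separate the vectors of $M_\mu$. Indeed, for $0\ne f\in C_\mu(U_\mu)$ the
morphism $(1\ot f)\delta$ is injective by irreducibility, and then the blocks
$L^-_Xf$ suffice by (i).

\section{Intertwining Operators}

Let $\F=\C((z^{-1}))$. For a vector space $E$, let $E\{z\}$ consist of the finite
sums of series $z^\alpha(\log z)^je(z)$ with $e(z)\in E((z^{-1}))$. The module
$W(z)$ has the braiding $\check\R_{W,X}(z)$. Accordingly $W(z)\ot M$ and
$M\ot W(z)$, with formal series as coefficients, have the level $k$ braidings
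\[
(\check\R_{W,X}(z)\ot1)(1\ot\beta_X)\qquad\text{and}\qquad
(\beta_X\ot1)(1\ot\check\R_{W,X(-k)}(z)).
\]
\emph{Intertwining operators} of types I and II are $Y$-linear maps
\[
\Phi(z):M_\mu\to(M_\lambda\ot W(z))\{z\},\qquad
\Psi(z):M_\mu\to(W(z)\ot M_\lambda)\{z\}
\]
which commute with the braidings and satisfy $\Phi(z)T_a=T_a\Phi(z+a)$ and
$\Psi(z)T_a=T_a\Psi(z+a)$.

The map $\check\R_{W,M}(z):W(z)\ot M\to M\ot W(z)$ commutes with the braidings.
This is the naturality of $\check\R_{W,\,\cdot}$ with respect to $\beta_X$,
combined with \eqref{cable}. So
\begin{equation}\label{PhiPsi}
\Phi(z)=\check\R_{W,M_\lambda}(z)\Psi(z)
\end{equation}
is a bijection between the two types. Let $I^\mu_\lambda(W)$ be the space of
operators of type II. Such an operator is the same as a series
$\xi(z)=\Psi(z)v_\mu$ which satisfies the conditions in \eqref{blocks} and
\begin{align}
(1\ot\delta)\xi(z)&=\R_{W,Y}(z)^{-1}\xi(z)\quad\text{in }
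(W\ot Y\ot M_\lambda)\{z\},\label{coinv}\\
\xi(z)&=(1\ot T_a)\xi(z+a).\label{transl}
\end{align}
On the right of \eqref{coinv}, the unit of $Y$ is inserted in the middle place.

\begin{theorem}\label{count}
For all $\lambda,\mu\in\Lambda_k$ and every finite-dimensional $Y$-module $W$,
\begin{equation}\label{dim}
\dim I^\mu_\lambda(W)=\sum_{\nu\in\Lambda_k}N^\mu_{\nu\lambda}\dim C_\nu(W).
\end{equation}
For every $U$ and all but finitely many $z\in\C$,
\begin{equation}\label{verl}
\dim C_\mu(W(z)\ot U)=\sum_{\nu,\lambda}N^\mu_{\nu\lambda}
\dim C_\nu(W)\dim C_\lambda(U).
\end{equation}
\end{theorem}

\begin{proof}
Let $\mathcal I^\mu_\lambda$ be the $\F$-space of operators with values in
$(W\ot M_\lambda)((z^{-1}))$ which satisfy all the conditions except
\eqref{transl}.

\emph{Step 1.} We show that $\Psi\ot f\mapsto(1\ot f)\Psi$ is an isomorphism
\begin{equation}\label{formal}
\bigoplus_\lambda\mathcal I^\mu_\lambda\ot C_\lambda(U)\ \longrightarrow\
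\Hom_Y\bigl(M_\mu,(W(z)\ot U)((z^{-1}))\bigr).
\end{equation}
Let $G$ belong to the right side, and define a map from $M_\mu$ to
$(W(z)\ot\Co(U))((z^{-1}))$ by
\[
\widetilde G(m)=\R_{W,Y}(z)^{-1}\bigl(m_{(-1)}\ot G(m_{(0)})\bigr),
\]
with the factors arranged as $W\ot Y\ot U$. By (ii) it is $Y$-linear and
satisfies \eqref{coinv}. Applying the counit to \eqref{coinv} shows that it is
the only such lift of $G$.

Let $M'\subset\Co(U)$ be spanned by the coefficients of all the components of all
$\widetilde G(m)$. It is stable under $\delta$, because $\widetilde G$ commutes
with the braidings. It is stable under $Y$, because
\[
(1\ot y)\widetilde G(m)=(\tau_zS(y_{(1)})\ot1)\,\widetilde G(y_{(2)}m).
\]
Take $y=J(e_\theta)^n$ here. Only finitely many weights of $y_{(1)}$ act
nontrivially on $W$, and $y_{(2)}\in Y_n$. By \eqref{nil} the expression vanishes
for large $n$. So $M'$ is integrable. By Theorem \ref{modules}, the largest
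integrable submodule of $\Co(U)$ is
$\bigoplus M_\lambda\ot\Hom(M_\lambda,\Co(U))=\bigoplus M_\lambda\ot C_\lambda(U)$.
The operators with values in it form the left side of \eqref{formal}, which
proves the claim.

\emph{Step 2.} The spaces $\mathcal I^\mu_\lambda$ are finite-dimensional by
\eqref{formal} and \eqref{small}. If $\xi=\sum_{n\ge0}\xi_nz^{-n}$ satisfies
\eqref{coinv}, induction on $n$ gives $\xi_n\in W\ot F_n$. The operator
$\nabla=\partial_z+1\ot D$ preserves $\mathcal I^\mu_\lambda$, by the last
identity in \eqref{cable}. Since $D\xi_0=0$, the operator $z\nabla$ preserves the
lattice of series without positive powers of $z$. So $\nabla$ is regular
singular. It therefore has a full set of solutions in series with powers
$z^\alpha$ and logarithms, and the determinant of a fundamental matrix lies in
$z^\alpha\F^\times$ for some $\alpha$. Condition \eqref{transl} means
$\nabla\xi=0$. Hence
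$\dim_\C I^\mu_\lambda(W)=\dim_\F\mathcal I^\mu_\lambda$. We also see that for
each intertwining operator there is a number $\gamma$ such that
\begin{equation}\label{degree}
\text{the coefficient of $z^\alpha(\log z)^j$ in $\xi(z)$ lies in $W\ot F_n$
whenever $n\ge\gamma-\Re\alpha$.}
\end{equation}

\emph{Step 3.} Let $d(W,U)$ be the generic dimension of $C_\mu(W(z)\ot U)$. It is
the dimension of the right side of \eqref{formal}, so
\begin{equation}\label{dWU}
d(W,U)=\sum_\lambda\dim I^\mu_\lambda(W)\dim C_\lambda(U).
\end{equation}
By \eqref{rot} and a translation, $d(W,U)=d(U,W)$. By \eqref{small}, the matrix
$\dim C_\lambda(U_\nu)$ is unitriangular. It follows that $d(W,U)$ is a bilinear
function of the vectors $(\dim C_\nu(W))_\nu$ and $(\dim C_\lambda(U))_\lambda$.
So it suffices to prove \eqref{verl} when $W$ and $U$ are among the $U_\nu$. Then
\eqref{dim} follows from \eqref{dWU}.

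Put $\epsilon=1/z$, $\mathbf Y=\bigoplus\epsilon^nY_n$,
$\mathbf M=\bigoplus\epsilon^nF_nM_\mu$ and $\mathbf X=(W(z)\ot U)[[\epsilon]]$.
Then $\mathbf M/\epsilon=L_\mu$, and $\bar X=\mathbf X/\epsilon$ is a sum of
$\g[t]$-modules $V_\nu\ot V_\lambda$, evaluated at $t=1$ and $t=0$, with
$\nu,\lambda\in\Lambda_k$. Teleman's theorem \cite[Thm.~0]{T} says that for such
a summand $H^p(\g[t],\g;\Hom(L_\mu,V_\nu\ot V_\lambda))$ vanishes for $p>0$ and
has dimension $N^\mu_{\nu\lambda}$ for $p=0$.

The obstruction to lifting a map $\mathbf M\to\mathbf X/\epsilon^n$ one step
further is a $\g$-split extension $E$ of $\mathbf M$ by $\bar X$. Since
$\epsilon$ is injective on $\mathbf M$ and kills $\bar X$, we have
$\epsilon E\cap\bar X=0$. So $E$ is the pull-back of the extension
$E/\epsilon E$ of $L_\mu$ by $\bar X$, which splits. Thus the free
$\C[[\epsilon]]$-module $\Hom_{\mathbf Y}(\mathbf M,\mathbf X)$, whose rank is
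$d(W,U)$, reduces modulo $\epsilon$ to $\Hom_{\g[t]}(L_\mu,\bar X)$. Together
with \eqref{small}, this gives \eqref{verl}.
\end{proof}

\section{Summation and the qKZ Equation}

Apply $S$ to the middle factor of \eqref{coinv} and let it act on the last one.
By \eqref{u} and (ii) we get $(1\ot T_{-\kappa})\xi(z)=\R(z)\xi(z)$. By
\eqref{transl} the left side is $\xi(z+\kappa)$. So for every $f\in C_\lambda(U)$
the series $(1\ot f)\xi(z)$ is a formal solution of the qKZ equation
\begin{equation}\label{qkz}
\varphi(z+\kappa)=R_{W,U}(z)\varphi(z).
\end{equation}
Call $z$ \emph{regular} for $(W,U)$ if $R_{W,U}^{\pm1}$ are holomorphic at
$z+n\kappa$ for all $n\ge0$. This excludes a countable set, and it holds when
$\Re z$ is large.

\begin{theorem}\label{analytic}
{\rm(a)} For $\Psi\in I^\mu_\lambda(W)$ and $f\in C_\lambda(U)$, the series
$(1\ot f)\Psi(z)v_\mu$ is the asymptotic expansion, in a right half-plane, of a
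unique meromorphic solution of \eqref{qkz}. This solution is holomorphic at
regular points, and its value is a block $\Psi(z)f\in C_\mu(W(z)\ot U)$.

\noindent
{\rm(b)} At every regular point, $\Psi\ot f\mapsto\Psi(z)f$ is a bijection
\[
\bigoplus_\lambda I^\mu_\lambda(W)\ot C_\lambda(U)\longrightarrow C_\mu(W(z)\ot U).
\]
{\rm(c)} Every block-valued solution of \eqref{qkz} which is holomorphic and of
polynomial growth in a right half-plane is a linear combination of the functions
$\Psi(z)f$ with constant coefficients.

\noindent
{\rm(d)} The block $\Psi(z)f$ is natural in $W$ and $U$, and its vector equals
that of $\Psi(z+a)(fT_a)$. Moreover
\begin{align}
\Psi(z)(f^\circ)&=\bigl(\check R_{W,X}(z)\Psi(z)f\bigr)^\circ,
&&f\in C_\lambda(X\ot U),\label{Prot}\\
\check R_{W,X}(z)\Psi(z)L^-_Xf&=L^-_X\Psi(z)f,&&f\in C_\lambda(U).\label{PL}
\end{align}
\end{theorem}

\begin{proof}
Lemma \ref{sum} of the Appendix gives the solution $\varphi$. It also shows that
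a solution with zero expansion vanishes. Since $R$ commutes with $\g$, it follows
that $\varphi(z)$ is $\g$-highest of weight $\mu$. So it defines
$f_z:P_\mu\to W(z)\ot U$, and \eqref{qkz} says that
$f_{z+\kappa}^\circ=\check R_{W,U}(z)f_z$. Evaluating at $w_\mu\in P_\mu^0$, we
see that $f_z(w_\mu)$ solves \eqref{qkz} too. Its expansion is zero, so it
vanishes. This proves (a).

A basis of the left side of (b) gives $d=d(W,U)$ solutions. By Steps 1 and 2
above, some $d\times d$ minor of their expansions lies in $z^\alpha\F^\times$. So
in a right half-plane the solutions form a basis of the blocks, and the inverse
of this minor has polynomial growth. By \eqref{rot}, $R_{W,U}(z)$ maps
$C_\mu(W(z)\ot U)$ onto $C_\mu(W(z+\kappa)\ot U)$ wherever it is holomorphic and
invertible. This extends (b) to all regular points. The coefficients of a
solution as in (c) are holomorphic, $\kappa$-periodic and of polynomial growth,
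hence constant.

The first two assertions of (d) follow from uniqueness. For \eqref{Prot}, let
$\varphi$ be the vector of $\Psi(z)f$. By \eqref{cable}, $H=R_{W,X}\varphi$
satisfies $H(z+\kappa)=R_{W,X}(z+\kappa)R_{W,U}(z)H(z)$, which is the qKZ
equation for $U\ot X(-\kappa)$. By \eqref{coinv} and $(1\ot S)(\R^{-1})=\R$, the
two sides of \eqref{Prot} have the same expansion, so they are equal. Now apply
\eqref{Prot} to $L_X^-f$ and use \eqref{Lrot}. The two sides of \eqref{PL} have
the same rotation $(\Psi(z)f)\ot\coev$, so they are equal.
\end{proof}

The type I operator \eqref{PhiPsi} is summed by
\begin{equation}\label{Phi}
\Phi(z)f=\check R_{W,U}(z)\Psi(z)f=(\Psi(z+\kappa)f)^\circ\ \in\ C_\mu(U\ot W(z)).
\end{equation}
From now on the operators act on blocks. They can then be multiplied, and by
Lemma \ref{sum} their products are meromorphic in all the spectral parameters.

\section{Commutation Relations for the Intertwining Operators}

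In this section $W_1,W_2$ are arbitrary finite-dimensional modules. A subscript
on $\Psi$ or $\Phi$ indicates the module, and $R_{12}=R_{W_1,W_2}$,
$R_{1U}=R_{W_1,U}$, and so on. The key point is that a product of intertwining
operators is again an intertwining operator.

\begin{proposition}\label{product}
Let $s$ be regular for $(W_1,W_2)$ and put $W=W_1(s)\ot W_2$. There is an
isomorphism
\[
\bigoplus_\nu I^\mu_\nu(W_1)\ot I^\nu_\lambda(W_2)\longrightarrow I^\mu_\lambda(W)
\]
which sends $\Psi_1\ot\Psi_2$ to an operator $\Psi$ with
$\Psi(z)f=\Psi_1(z+s)\Psi_2(z)f$ for all blocks $f$.
\end{proposition}

\begin{proof}
Let $G(z_1,z_2)$ be the vector of $\Psi_1(z_1)\Psi_2(z_2)f$. Equation \eqref{qkz}
for $\Psi_1$ gives the first relation below. Applying $\Psi_1(z_1)$ to the second
equality in \eqref{Phi} for $\Psi_2$, and using \eqref{Prot}, gives the second:
\begin{align*}
G(z_1+\kappa,z_2)&=R_{1U}(z_1)R_{12}(z_1-z_2)G(z_1,z_2),\\
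R_{12}(z_1-z_2-\kappa)G(z_1,z_2+\kappa)&=R_{2U}(z_2)G(z_1,z_2).
\end{align*}
So $G(z+s,z)$ solves the qKZ equation for $(W,U)$. By Lemma \ref{estimate} of the
Appendix, it is holomorphic in a right half-plane and there is a number $\gamma$,
\emph{independent of $U$ and $f$}, such that
\begin{equation}\label{est}
G(z+s,z)=O(|z|^{\gamma-n})\pmod{W\ot f(F_{n-1})}\qquad\text{for all }n\ge0 .
\end{equation}
By Theorem \ref{analytic}(c) it has an asymptotic expansion. The exponents and
the powers of $\log z$ in it are among those of the operators for $W$.

By \eqref{est}, the coefficient of $z^\alpha(\log z)^j$ lies in $W\ot f(F_n)$ for
some $n$ independent of $f$. The space $F_n$ is finite-dimensional, so some block
is injective on it. Naturality, applied to direct sums of blocks, now gives one
series $\xi(z)\in(W\ot M_\lambda)\{z\}$ such that the expansion is
$(1\ot f)\xi(z)$ for every $f$.

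The product $\Psi_1\Psi_2$ takes values in blocks, is covariant under
translations, and satisfies \eqref{PL} by \eqref{cable}. Pass to the expansions
and recall that blocks separate $M_\lambda$ and modules $X$ separate $Y$. We
obtain \eqref{blocks}, \eqref{transl} and \eqref{coinv} for $\xi$. So $\xi$
defines an operator $\Psi$, and the required equality holds by uniqueness.

Finally take $U=\bigoplus U_\nu$ and $\Re z$ large. By Theorem \ref{analytic}(b),
both the products and the operators for $W$ parametrize $C_\mu(W(z)\ot U)$
bijectively. All $C_\lambda(U)$ are nonzero, so our map is bijective.
\end{proof}

Fix $\lambda,\mu$ and bases in all the spaces $I$. Below, the indices $a,b,c,d$
label basis operators together with the intermediate weight.

\begin{theorem}\label{ZF}
There is an invertible meromorphic matrix $B(s)$, depending only on
$W_1,W_2,\lambda,\mu$, such that on all blocks, with $s=z_1-z_2$,
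\begin{align}
\check R_{12}(s)\Psi_1^a(z_1)\Psi_2^b(z_2)
&=\sum_{c,d}B^{ab}_{cd}(s)\,\Psi_2^c(z_2)\Psi_1^d(z_1),\label{II}\\
\Phi_1^a(z_1)\Psi_2^b(z_2)
&=\sum_{c,d}B^{ab}_{cd}(s)\,\Psi_2^c(z_2)\Phi_1^d(z_1),\label{mixed}\\
\check R_{21}(-s)\Phi_1^a(z_1)\Phi_2^b(z_2)
&=\sum_{c,d}B^{ab}_{cd}(s)\,\Phi_2^c(z_2)\Phi_1^d(z_1).\label{I}
\end{align}
The matrices $B$ satisfy the face Yang--Baxter equation.
\end{theorem}

\begin{proof}
For $s$ outside a countable set, $\check R_{12}(s)$ is an isomorphism from
$W_1(s)\ot W_2$ to $(W_2(-s)\ot W_1)(s)$, and Proposition \ref{product} applies
to both products. This gives \eqref{II} with an invertible matrix $B(s)$. For
$U=\bigoplus U_\nu$, Cramer's rule expresses $B$ through meromorphic functions of
$z_1,z_2$. So $B$ is meromorphic and \eqref{II} holds identically.

Applying $\check R_{1U}(z_1)$ to \eqref{II} gives \eqref{mixed}, by \eqref{Phi},
\eqref{cable} and naturality. Applying $\check R_{21}(-s)\check R_{2U}(z_2)$ to
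\eqref{mixed} gives \eqref{I} in the same way. Triple products of basis operators
are linearly independent by Theorem \ref{analytic}(b). Reversing such a product
in the two possible ways, and using the Yang--Baxter equation for $R$, gives the
same equation for $B$.
\end{proof}

\section{Miki's Formulas}

Let $\xi_i(u)$, $x_i^\pm(u)$ be Drinfeld's currents of $Y$. From now on $W_i$
denotes the fundamental module of highest weight $\omega_i$, normalized by
\[
\xi_j(u)v_i=\Bigl(\frac{u+d_i/2}{u-d_i/2}\Bigr)^{\delta_{ij}}v_i,\qquad
d_i=\frac{(\alpha_i,\alpha_i)}2,
\]
on its highest vector $v_i$. Then $W_i^*\cong W_{\bar\imath}(-h^\vee/2)$, where
$\omega_{\bar\imath}$ is the dual weight \cite{CP}. In our normalization, the
formula for the poles and the cyclicity criterion of \cite{GW} give:
\begin{itemize}
\item[(iv)] The module $W_i(a)\ot W_j(b)$ is generated by $v_i\ot v_j$ unless
$b-a\in(0,h^\vee/2]$. A tensor product of shifted fundamental modules is
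irreducible if no difference of the shifts lies in this interval.
\end{itemize}
For irreducible modules we write $R=\rho\bar R$, where the scalar $\rho$ is chosen
so that $\bar R$ fixes the product of the highest vectors.

For any $W$ put $W'=W^*(-k)$, so that $W'^*=W(-\kappa)$. The $L$-operators act on
a block $f\in C_\mu(U)$ by
\begin{align*}
L^-(z)f&=L^-_{W(z)}f&&\in C_\mu(W(z)\ot U\ot W'(z)),\\
L^+(z-\kappa)f&=(1\ot\check R_{W,U}(z-\kappa))(\coev\ot f)
&&\in C_\mu(W'(z)\ot U\ot W(z-\kappa)).
\end{align*}

\begin{theorem}\label{miki}
Let $W$ be a fundamental module or, more generally, any module such that $k$ is
regular for $(W,W^*)$. For each $\mu\in\Lambda_k$ there are finitely many weights
$\nu_a$ and operators $\Psi^a\in I^\mu_{\nu_a}(W)$,
$\bar\Psi^a\in I^{\nu_a}_\mu(W')$ such that, with $\Phi^a,\bar\Phi^a$ the
corresponding operators of type I,
\begin{gather}
L^-(z)=\sum_a\Psi^a(z)\bar\Phi^a(z),\qquad
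L^+(z-\kappa)=\sum_a\Phi^a(z-\kappa)\bar\Psi^a(z),\label{Miki}\\
\sum_a\Phi^a(z-\kappa)\bar\Phi^a(z)=\mathrm{id}\ot\coev .\label{orth}
\end{gather}
\end{theorem}

\begin{proof}
Consider the quantum current of \cite{RS}, that is, the $Y$-linear map
\[
\mathcal T(z)=\check\R_{W',M_\mu}(z)^{-1}L^-(z):\ M_\mu\to W(z)\ot W'(z)\ot M_\mu .
\]
It is covariant under translations. On the vector
$L^-(z)v_\mu=\sum\xi_b\ot v_\mu\ot\xi_b^*$, the braiding of
$W(z)\ot M_\mu\ot W'(z)$ is the flip composed with $\R_{W,X}(z)\R_{W^*,X}(z)$.
This product fixes the image of $\coev$ by \eqref{cable}. Since $\check\R$
commutes with the braidings, $\mathcal T\in I^\mu_\mu(W\ot W')$.

Its sum on a block $f$ is $\check R_{W',U}(z)^{-1}L^-(z)f$. Indeed, the vector
$\varphi(z)=R_{W',U}(z)^{-1}(\coev\ot f(v_\mu))$ has the correct expansion. It
solves \eqref{qkz} for $W\ot W'$, because both sides of that equation equal
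$R_{W,U}(z)(\coev\ot f(v_\mu))$. For the left side this follows from
\eqref{cable}, since the flipped coevaluation is invariant in $W'(\kappa)\ot W$.

By hypothesis, $0$ is regular for $(W,W')$. So Proposition \ref{product} gives
$\mathcal T(z)=\sum\Psi^a(z)\bar\Psi^a(z)$. Applying $\check R_{W',U}(z)$ we get
the first formula in \eqref{Miki}. Rotating it, and using \eqref{Lrot} and
\eqref{Phi}, we get \eqref{orth}. Finally, $\check R_{W',U}(z)$ carries the two
sides of the second formula in \eqref{Miki} to the two sides of \eqref{orth}.

It remains to check the hypothesis for a fundamental module $W$. If
$X(s)\ot X'$ is generated by its highest vector, then $\bar R_{X,X'}$ has no pole
at $s$: the leading coefficient would be a nonzero homomorphism killing the
generator. If $X(s)\ot X'$ is irreducible, $\bar R_{X,X'}(s)$ is also invertible.
By (iv), the functions $\bar R_{W,W}$, $\bar R^{\pm1}_{W,W^*}$ and
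$\bar R^{\pm1}_{W,W^{**}}$ are therefore holomorphic and nonzero at all $s>0$.

By \eqref{cable}, $R_{W,X^*}^{-1}$ is the partial transpose of $R_{W,X}$. Taking
$X=W$ and $X=W^*$, we see that $\rho_{W,W}\rho_{W,W^*}$ and
$\rho_{W,W^*}\rho_{W,W^{**}}$ have no zeros or poles at $s>0$. Their ratio is
$\rho_{W,W}(s)/\rho_{W,W}(s+h^\vee)$, and $\rho_{W,W}(s)\to1$ as $s\to+\infty$.
So $\rho_{W,W}$, and then $\rho_{W,W^*}$, has no zeros or poles at $s>0$. Thus
every $k>0$ is regular for $(W,W^*)$.
\end{proof}

\noindent
{\sl Remark.} For any $W$ the hypothesis holds at all sufficiently large levels.
It cannot be dropped. For $\mathfrak{sl}_2$ at level 1, the three-dimensional
evaluation module has no intertwining operators at all, by \eqref{dim}.

\section{Bosonization Formulas for Level 1}

Let $\g$ be simply-laced and $k=1$, and write $h=h^\vee$. The fusion ring is the
group ring of the weight lattice modulo the root lattice $Q$. Let $\mathsf A$ be
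the adjacency matrix of the Dynkin diagram. Define integer matrices $c(p)$ by
\[
c(0)=0,\qquad c(1)=1,\qquad c(p+1)+c(p-1)=\mathsf A\,c(p).
\]
These are the Taylor coefficients of the inverse quantum Cartan matrix. The
eigenvalues of $\mathsf A$ are $2\cos(\pi m/h)$, where $m$ runs over the
exponents. Hence $c(p)$ is symmetric, odd in $p$ and $2h$-periodic. Put
\[
g_{ij}(s)=\prod_{p=1}^{2h-1}\Gamma\Bigl(\frac{2s+p-1}{2h}\Bigr)^{-c_{ij}(p)} .
\]
By Lemma \ref{scalar} of the Appendix, the scalar factor of $R_{W_i,W_j}$ is
\begin{equation}\label{rho}
\rho_{ij}(s)=g_{ij}(s+1)/g_{ij}(s).
\end{equation}

Let $Y^0$ be the commutative algebra generated by the coefficients $\xi_{i,r}$ of
the series $\xi_i(u)$. Apply the Frenkel--Kac construction \cite{FK} to
$\gr M_\lambda=L_\lambda$. It shows that for $\eta\in\lambda+Q$ the weight space
$M_\lambda[\eta]$ is free of rank one over $\C[\xi_{i,r}:r\ge1]$. The generator
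$n_\eta$ spans its lowest filtered piece. Thus $M_\lambda$ is a bosonic Fock
space.

A character $\chi$ of $Y^0$ of weight $\eta$ defines the coherent state
$\langle\chi|$. This is the linear form $pn_\eta\mapsto\chi(p)$, $p\in Y^0$,
extended by zero to the other weights. We multiply characters by multiplying
their values on the $\xi_i(u)$, and denote by $\chi_{i,a}$ the character of
$v_i\in W_i(a)$.

Let $v_i^*$ be the highest coordinate on $W_i$. For an operator $\Psi_i$ attached
to $W_i$, put $\psi_i(z)=(v_i^*\ot1)\Psi_i(z)$. As $W_i$ is irreducible, this
component determines the others through the action of $Y$. If $\ell=u^*f$ is a
matrix element of a block, we put $\ell\psi_i(z)=(v_i^*\ot u^*)\Psi_i(z)f$. By
naturality, applied to the image of $f\oplus f'$ for two presentations, this
depends only on $\ell$.

\begin{theorem}\label{one}
The space $I^\mu_\lambda(W_i)$ is one-dimensional if $\mu-\lambda-\omega_i\in Q$,
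and is zero otherwise. Let $\Psi_i$ span it. For $\chi=\prod_r\chi_{j_r,a_r}$ with
generic $a_r$,
\begin{equation}\label{boson}
\langle\chi|\,\psi_i(z)=\varepsilon\prod_rg_{ij_r}(z-a_r)\ \langle\chi\chi_{i,z}|,
\end{equation}
where $\varepsilon\ne0$ depends only on $\Psi_i$ and the weight of $\chi$. The
matrix $B$ of Theorem \ref{ZF} for the pair $W_i,W_j$ is the scalar
\begin{equation}\label{Bij}
B_{ij}(s)=\zeta\,\frac{g_{ij}(s+1)}{g_{ij}(-s)}
=\zeta\prod_{p=1}^{2h-1}\Bigl(\sin\frac{\pi(2s+p+1)}{2h}\Bigr)^{c_{ij}(p)} .
\end{equation}
Here $\zeta$ is a nonzero constant depending on $i,j,\lambda$ and the
normalization of the operators, and $\zeta=1$ if $i=j$.
\end{theorem}

\begin{proof}
Let $U$ be irreducible of highest weight $\eta$. A nonzero block is surjective,
so it does not vanish on $n_\eta$. Hence $\sum_\nu\dim C_\nu(U)\le1$, and only the
weight $\nu\in\eta+Q$ can contribute. By Theorem \ref{miki}, $W_i$ has a nonzero
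intertwining operator. The first assertion now follows from \eqref{dim}.

For generic $a_r$, the module $\bigotimes W_{j_r}(a_r)$ is irreducible by (iv),
and it has a nonzero block by Theorem \ref{analytic}. The highest coordinate of
this block is proportional to $\langle\chi|$, because
\begin{equation}\label{tri}
\Delta\xi_l(u)\equiv\xi_l(u)\ot\xi_l(u)
\end{equation}
modulo terms which lower the weight in the first factor and raise it in the
second \cite{GW}. So the left side of \eqref{boson} is defined. By \eqref{tri} it
equals $G(z;\chi)\langle\chi\chi_{i,z}|$ for a scalar function $G$.

Define $\mathsf k_j(a)$ by $\mathsf k_j(a)m=(v_j^*\ot1)\beta_{W_j(a)}(m\ot v_j)$.
It preserves weights, and $\mathsf k_j(a)-1$ lowers the filtration. So it fixes
every $n_\eta$. The $Y$-linearity of $\beta$ and \eqref{tri} then give
\[
\langle\chi|\,\mathsf k_j(a)=\langle\chi\,\chi_{j,a}\,\chi_{j,a-1}^{-1}| .
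\]
The highest component of \eqref{PL} reads
$\psi_i(z)\mathsf k_j(a)=\rho_{ij}(z-a)\mathsf k_j(a)\psi_i(z)$. Therefore
\[
G(z;\chi\chi_{j,a-1})=\rho_{ij}(z-a)\,G(z;\chi\chi_{j,a}).
\]
By \eqref{rho}, the ratio $H=G/\prod g_{ij_r}(z-a_r)$ is $1$-periodic in each
$a_r$. Since $T_an_\eta=n_\eta$, it is also invariant under a simultaneous shift
of $z$ and all the $a_r$.

We have $\sum_pc(p)=0$. So by Stirling's formula $H$ has an asymptotic expansion
in $z$, and its coefficients are polynomials in the $a_r$. Being periodic, they
are constant. Shift invariance then reduces the expansion to a constant
$\varepsilon$. The function $H$ is $1$-periodic in $z$ and tends to
$\varepsilon$, so $H=\varepsilon$. For generic $z$ the operator $\Psi_i(z)$
produces a nonzero block in an irreducible module, so $\varepsilon\ne0$.

Finally, evaluate the highest component of \eqref{II} on a coherent state, using
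\eqref{boson}. We get $\zeta\rho_{ij}(s)g_{ij}(s)=B_{ij}(s)g_{ij}(-s)$, where
$\zeta$ is a ratio of products of constants $\varepsilon$. For $i=j$ the two
products coincide. The second form of \eqref{Bij} follows from $c(2h-p)=-c(p)$
and the reflection formula for $\Gamma$.
\end{proof}

In terms of the rational matrices $\bar R$, the relations \eqref{II} and
\eqref{I} become
\begin{align*}
\sigma\bar R_{ij}(s)\Psi_i(z_1)\Psi_j(z_2)
&=\zeta\,\frac{g_{ij}(s)}{g_{ij}(-s)}\,\Psi_j(z_2)\Psi_i(z_1),\\
\sigma\bar R_{ji}(-s)\Phi_i(z_1)\Phi_j(z_2)
&=\zeta\,\frac{g_{ij}(1+s)}{g_{ij}(1-s)}\,\Phi_j(z_2)\Phi_i(z_1).
\end{align*}
For $\mathfrak{sl}_2$ we have $g(s)=\Gamma(\frac{s+1}2)/\Gamma(\frac s2)$. In the
notation of \cite{KLP}, the two factors above are then $-r(-s)$ and $r(s)$, and
$B(s)=-\cot(\pi s/2)=\tau(s)$. These are the three scalar functions in
Proposition 2 of that paper.

\section{Conclusion}

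The existence, the number and the commutation relations of the intertwining
operators between integrable modules are now established for every simple Lie
algebra, every positive integer level and every finite-dimensional module. Miki's
formulas hold for all fundamental modules. At level 1 in the simply-laced types
the ZF algebra is explicit for all fundamental modules, including those of
$E_8$, up to the constants $\zeta$.

Two questions remain. Outside the setting of section 8 we have not computed
$B(s)$ in closed form; we expect it to be a trigonometric face solution of the
Yang--Baxter equation times a scalar function. Also, we have used the double in
its $L$-operator form and have not compared it, for general $\g$, with the
current presentation of \cite{KL}.

\appendix
\section{Appendix}

\subsection{Summation of formal solutions}

\begin{lemma}\label{sum}
Let $A(z)$ be a meromorphic matrix function with an asymptotic expansion
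$1+\sum_{p\ge1}A_pz^{-p}$ in a right half-plane. Every formal solution
$\hat\varphi\in E\{z\}$ of $\varphi(z+\kappa)=A(z)\varphi(z)$ is the expansion, in
a right half-plane, of a unique meromorphic solution. This solution is
holomorphic at $z$ if $A^{-1}$ is holomorphic at all $z+n\kappa$, $n\ge0$. If the
data depend holomorphically on parameters, with locally uniform asymptotics, the
solution is jointly meromorphic.
\end{lemma}

\begin{proof}
Put $\Pi_n(z)=A(z)^{-1}\cdots A(z+n\kappa)^{-1}$. Since $A^{-1}=1+O(1/z)$, we have
$\Pi_n=O((1+n)^b)$ for some $b$, uniformly in a right half-plane. So a solution
which is $O(z^{-q})$ with $q>b$ vanishes. Let $\varphi_q$ be the sum of the terms
of $\hat\varphi$ with $\Re\alpha>-q$. Then
$e_q(z)=\varphi_q(z+\kappa)-A(z)\varphi_q(z)$ is $O(z^{1-q})$. For $q>b+2$ the
series
\begin{equation}\label{series}
\varphi(z)=\varphi_q(z)+\sum_{n\ge0}\Pi_n(z)\,e_q(z+n\kappa)
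\end{equation}
converges locally uniformly, also in the parameters. It solves the equation and
differs from $\varphi_q$ by $O(z^{b+2-q})$. So it is independent of large $q$ and
has the expansion $\hat\varphi$. The equation continues it to the left.
\end{proof}

Telescoping shows that the solution so obtained satisfies \eqref{series} for
every $q>b+2$.

\subsection{An estimate for products}

\begin{lemma}\label{estimate}
In the setting of Proposition \ref{product}, the function $G(z+s,z)$ is
holomorphic in a right half-plane and satisfies \eqref{est}.
\end{lemma}

\begin{proof}
Holomorphy follows from Lemma \ref{sum}. Below, the numbers $b$, $b_i$,
$\gamma_i$ do not depend on $U$ and $f$, while the constants implied in $O$ may.

Replace $U$ by the image of $f$. Choose Hermitian products on $W_1,W_2,U$
invariant under the compact form of $\g$. Let $U^{(j)}$ be the orthogonal
complement of $f(F_{j-1})$ in $f(F_j)$. Put $r=|z|$ and define the norm
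$\|\cdot\|_r$, on $U$ and on its products with $W_1$ and $W_2$, by multiplying the
norm on $U^{(j)}$ by $r^j$. We have to show that
$\|G(z+s,z)\|_r=O(r^\gamma)$.

An element of $Y_p$ acts on $U$ and on $W_2(z)\ot U$ with norm $O(r^p)$. Put
$f_z=\Psi_2(z)f$. By \eqref{degree} we have $\|f_z(v_\nu)\|_r=O(r^{\gamma_1})$,
and hence
\begin{equation}\label{fz}
\|f_z(m)\|_r=O(r^{\gamma_1+p})\qquad\text{for }m\in F_pM_\nu .
\end{equation}

As a function of $w$, $G(w,z)$ is the sum of $(1\ot f_z)\Psi_1(w)v_\mu$ for the
equation with $A(w)=R_{1U}(w)R_{12}(w-z)$. We consider this equation on the space
$E$ of $\g$-highest vectors of weight $\mu$ in $W_1\ot W_2\ot U$, at the points
$w_n=z+s+n\kappa$. For large $\Re z$, $|w_n|$ is comparable with $r+n$.

Only those constituents of $U$ which occur in $W_1^*\ot W_2^*\ot V_\mu$ contribute
to $E$. So the self-adjoint operator $\Omega_{1U}$ has norm at most $b_1$ on $E$.
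Since $\R_p\in Y_{p-1}\ot Y_{p-1}$, and $s$ is regular, we get on $E$
\[
\|R_{1U}(w_n)^{-1}\|_r\le1+\frac{b_1}{|w_n|}+O\Bigl(\frac r{|w_n|^2}\Bigr),\qquad
\|R_{12}(s+n\kappa)^{-1}\|_r\le1+\frac{b_2}{1+n}.
\]
For the first bound, expand $R_{1U}$ to an order exceeding the length of the
filtration of $U$, so that the remainder is harmless. The sum $\sum_nr/|w_n|^2$ is
bounded. Therefore $\|\Pi_n(w_0)\|_r=O((1+n)^b)$.

Fix $q>b+2$. The coefficient of $w^{-p}$ in the expansion of $A(w)$ has norm
$O(r^p)$, and at $w=w_n$ the remainder after $p$ terms is $O(r^p|w_n|^{-p})$. For
$R_{1U}$ this is seen as above. For $R_{12}(w-z)$, re-expand in $1/w$ when
$|w_n|>2r$; otherwise every term is bounded. The truncation $\varphi_q$ involves
finitely many vectors $f_z(m)$, where the vectors $m$ do not depend on $U$. So
\eqref{fz} gives
\[
\|\varphi_q(w_0)\|_r=O(r^{\gamma_2}),\qquad
\|e_q(w_n)\|_r=O(r^{\gamma_2}|w_n|^{1-q}).
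\]
Substituting in \eqref{series} we obtain $\|G(z+s,z)\|_r=O(r^{\gamma_2})$.
\end{proof}

\subsection{The scalar factor of the $R$-matrix}

The next formula is a form of the known expression for the abelian part of the
$R$-matrix \cite{KT,GTL}. We derive it in our normalization.

\begin{lemma}\label{scalar}
For simply-laced $\g$, formula \eqref{rho} holds.
\end{lemma}

\begin{proof}
The vector $u=f_jv_j\ot v_j-v_j\ot f_jv_j$ of $W_j(\frac12)\ot W_j(-\frac12)$ spans
the trivial submodule for the $j$-th copy of $Y(\mathfrak{sl}_2)$. It is a highest
vector for $Y$, with character $\prod_l\chi_{l,0}^{\mathsf A_{lj}}$. The
eigenvalue of $R$ on a product of highest vectors depends only on their
characters, by naturality, and is multiplicative, by \eqref{cable}. So
$R_{13}(s+\frac12)R_{12}(s-\frac12)$ acts on $v_i\ot u$ by
$\prod_l\rho_{il}(s)^{\mathsf A_{lj}}$.

On the weight spaces involved, $\bar R_{ij}(s)$ is the identity if $i\ne j$, and
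is Yang's matrix $(s+\sigma)/(s+1)$ if $i=j$. In the second case the product of
the two matrices $\bar R$ acts on $v_i\ot u$ by $(s-\frac12)/(s+\frac12)$. Hence
\begin{equation}\label{feq}
\rho_{ij}(s+\tfrac12)\,\rho_{ij}(s-\tfrac12)\prod_l\rho_{il}(s)^{-\mathsf A_{lj}}
=\Bigl(\frac{s+\frac12}{s-\frac12}\Bigr)^{\delta_{ij}}.
\end{equation}
The recursion for $c(p)$, with $c(1)=-c(2h-1)=1$, gives
\[
g_{ij}(s+\tfrac12)\,g_{ij}(s-\tfrac12)\prod_lg_{il}(s)^{-\mathsf A_{lj}}
=\Bigl(\frac{s-\frac12}h\Bigr)^{\delta_{ij}} .
\]
So the right side of \eqref{rho} also satisfies \eqref{feq}. Both sides of
\eqref{rho} tend to 1 as $s\to+\infty$. The matrix $\phi$ of the logarithms of
their ratios thus tends to 0 and satisfies
$\phi(s+\frac12)+\phi(s-\frac12)=\phi(s)\mathsf A$. Since the eigenvalues of
$\mathsf A$ are $2\cos(\pi m/h)$ with $0<m<h$, it is $h$-periodic, hence zero.
\end{proof}

\begin{thebibliography}{99}
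\bibitem{B} G.D. Birkhoff, General theory of linear difference equations,
Trans. Amer. Math. Soc. 12 (1911) 243--284.
\bibitem{CP} V. Chari, A. Pressley, Yangians, integrable quantum systems and
Dorey's rule, Commun. Math. Phys. 181 (1996) 265--302.
\bibitem{D} V.G. Drinfeld, Hopf algebras and the quantum Yang--Baxter equation,
Soviet Math. Dokl. 32 (1985) 254--258.
\bibitem{EF} B. Enriquez, G. Felder, Coinvariants for Yangian doubles and quantum
Knizhnik--Zamolodchikov equations, Int. Math. Res. Notices (1999).
\bibitem{EK} P. Etingof, D. Kazhdan, Quantization of Lie bialgebras, IV,
Selecta Math. 6 (2000) 79--104.
\bibitem{FK} I.B. Frenkel, V.G. Kac, Basic representations of affine Lie algebras
and dual resonance models, Invent. Math. 62 (1980) 23--66.
\bibitem{FR} I.B. Frenkel, N.Yu. Reshetikhin, Quantum affine algebras and
holonomic difference equations, Commun. Math. Phys. 146 (1992) 1--60.
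\bibitem{GTL} S. Gautam, V. Toledano Laredo, Meromorphic tensor equivalence for
Yangians and quantum loop algebras, Publ. Math. IH\'ES 125 (2017) 267--337.
\bibitem{GTLW} S. Gautam, V. Toledano Laredo, C. Wendlandt, The meromorphic
$R$-matrix of the Yangian, arXiv:1907.03525.
\bibitem{GW} S. Gautam, C. Wendlandt, Poles of finite-dimensional representations
of Yangians, arXiv:2009.06427.
\bibitem{GRW} N. Guay, V. Regelskis, C. Wendlandt, Vertex representations for
Yangians of Kac--Moody algebras, J. \'Ec. polytech. Math. 6 (2019) 665--706.
\bibitem{I} K. Iohara, Bosonic representations of Yangian double
$\mathcal DY_\hbar(\g)$ with $\g=\mathfrak{gl}_N,\mathfrak{sl}_N$, q-alg/9603033.
\bibitem{IK} K. Iohara, M. Kohno, A central extension of
$\mathcal DY_\hbar(\mathfrak{gl}_2)$ and its vertex representations,
q-alg/9603032.
\bibitem{JM} M. Jimbo, T. Miwa, Algebraic Analysis of Solvable Lattice Models,
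Amer. Math. Soc., 1995.
\bibitem{JYL} N. Jing, F. Yang, M. Liu, Yangian doubles of classical types and
their vertex representations, arXiv:1810.06484.
\bibitem{Kac} V.G. Kac, Infinite Dimensional Lie Algebras, 3rd ed., Cambridge
Univ. Press, 1990.
\bibitem{K} S. Khoroshkin, Central extension of the Yangian double,
q-alg/9602031.
\bibitem{KLP} S. Khoroshkin, D. Lebedev, S. Pakuliak, Intertwining operators for
the central extension of the Yangian double, q-alg/9602030.
\bibitem{KT} S. Khoroshkin, V. Tolstoy, Yangian double, Lett. Math. Phys. 36
(1996) 373--402.
\bibitem{KL} F. Kong, H. Li, Double Yangians and quantum vertex algebras, I,
arXiv:2509.16528; Double Yangians and lattice quantum vertex algebras,
arXiv:2509.16592.
\bibitem{Ko} H. Konno, Free field representation of level-$k$ Yangian double
$\mathcal DY(sl_2)_k$ and deformation of Wakimoto modules, q-alg/9605045.
\bibitem{M} K. Miki, Creation/annihilation operators and form factors of the XXZ
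model, Phys. Lett. A 186 (1994) 217--224.
\bibitem{MV} E. Mukhin, A. Varchenko, Quantization of the space of conformal
blocks, q-alg/9710039.
\bibitem{RS} N.Yu. Reshetikhin, M.A. Semenov-Tian-Shansky, Central extensions of
quantum current groups, Lett. Math. Phys. 19 (1990) 133--142.
\bibitem{S} F.A. Smirnov, Dynamical symmetries of massive integrable models,
Int. J. Mod. Phys. A 7, Suppl. 1B (1992) 813--858.
\bibitem{T} C. Teleman, Lie algebra cohomology and the fusion rules,
Commun. Math. Phys. 173 (1995) 265--311.
\bibitem{TK} A. Tsuchiya, Y. Kanie, Vertex operators in conformal field theory on
$\mathbb P^1$ and monodromy representations of braid group, Adv. Stud. Pure Math.
16 (1988) 297--372.
\bibitem{W} C. Wendlandt, The restricted quantum double of the Yangian,
arXiv:2204.00983.
\end{thebibliography}

\end{document}
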